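# Homogenization of non-symmetric convolution type equations in randomly evolving media without spatial periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piatnitski and Zhizhina proved that non-symmetric convolution type equations, periodic in space and mixing in time, homogenize to an SPDE with transport noise. We remove the periodicity. The coefficient may also depend on any spatially stationary Markov medium with sufficiently fast polynomial strong mixing in time. No spatial mixing, spatial ergodicity, symmetry or smallness is assumed. In the periodic case, the mixing condition $\int\alpha^{1/2}<\infty$ is weakened to $\int\alpha<\infty$.

## 1. Introduction

We study the problem

$$\partial_tu^\varepsilon(x,t)=\frac1{\varepsilon^{d+2}}\int_{\mathbb R^d}a\Big(\frac{x-x'}\varepsilon\Big)\mu\Big(\frac x\varepsilon,\frac{x'}\varepsilon,\frac t{\varepsilon^2}\Big)\big(u^\varepsilon(x',t)-u^\varepsilon(x,t)\big)dx' \tag{1}$$

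with $u^\varepsilon(\cdot,0)=u_0\in L^2(\mathbb R^d)$. The coefficient $\mu$ is random, and

$$a\ge0,\qquad \int a=1,\qquad \int|z|^2a(z)\,dz<\infty,\qquad 0<\lambda\le\mu\le\Lambda. \tag{2}$$

For a stationary process $\xi$, the strong mixing coefficient $\alpha_\xi(t)$ is the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over $A\in\sigma(\xi_s:s\le0)$ and $B\in\sigma(\xi_s:s\ge t)$.

### Previous results

Piatnitski and Zhizhina [1], following [2], treat coefficients that are periodic in space and stationary ergodic in time. They prove almost sure homogenization in a random moving frame. If $\int_0^\infty\alpha_\mu^{1/2}<\infty$, they obtain an SPDE limit in a linearly moving frame.

Later work gives next-order fluctuations when the limit is deterministic [3], non-diffusive scalings [4], and operator estimates in the autonomous case [5]. All of it assumes spatial periodicity. The spatially random result [6] concerns time-independent media with a symmetry structure.

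For the related problem of random walks in dynamic random environments, central limit theorems are known in the following settings:

- weak coupling [7, 8];
- independent sites [9];
- mixing conditions that are uniform in the initial state or the past [10, 11];
- independence in time [12];
- zero local drift [13].

For a general Markov medium with an $L^2$ spectral gap, [7] requires the walk to be a perturbation, smaller than the gap, of a walk that preserves the law of the medium. Without smallness, [14] proves a law of large numbers in dimension one.

### The result

Let $(\Omega,\mathbb P)=\Omega_1\times\Omega_2$ be a product of standard probability spaces, with a measurable measure-preserving flow $\theta_t$ on each factor. The two factors are generated by processes $\xi_t=\xi_0\circ\theta_t$ and $\eta_t=\eta_0\circ\theta_t$ with standard Borel state spaces. Write $\mathcal E$ for the state space of $\eta$, and $\pi$ for the law of $\eta_0$.

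Spatial shifts $\tau_y$, $y\in\mathbb Z^d$, act measurably on $\Omega_2$ and $\mathcal E$, and trivially on $\Omega_1$. They preserve $\mathbb P$, commute with $\theta$, and satisfy $\eta_0\circ\tau_y=\tau_y\eta_0$. We assume:

**(H1)** $\mu(x,x',t)=\hat\mu(x,x',\xi_t,\eta_t)$, where $\hat\mu$ is Borel and $\hat\mu(x+y,x'+y,\cdot,e)=\hat\mu(x,x',\cdot,\tau_ye)$ for $y\in\mathbb Z^d$.

**(H2)** The process $\xi$ is ergodic. The process $\eta$ is Markov, and $\alpha_\eta(t)\le Ct^{-\kappa}$ for some $\kappa>\max\{2d,3\}$.

**Theorem 1.** *Assume (2), (H1) and (H2). There are a deterministic positive definite matrix $\Theta$ and a bounded, $\tau$-invariant, stationary ergodic process $\beta(t)\in\mathbb R^d$ with the following properties. Put*

$$b=\mathbb E\beta(0),\qquad G^\varepsilon(t)=\varepsilon\int_0^{t/\varepsilon^2}(\beta(s)-b)\,ds.$$

*Let $u_0\in L^2(\mathbb R^d)$ and $T>0$, and let $u^0$ solve $\partial_tu^0=\Theta\cdot\nabla\nabla u^0$ with $u^0(\cdot,0)=u_0$.*

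*(a) As $\varepsilon\to0$,*

$$\sup_{0\le t\le T}\mathbb E\,\big\|u^\varepsilon(\cdot+bt/\varepsilon+G^\varepsilon(t),t)-u^0(\cdot,t)\big\|_{L^2(\mathbb R^d)}^2\to0.$$

*(b) If $\int_0^\infty\alpha_\xi<\infty$, then $\sigma\sigma^*:=\lim_{t\to\infty}t^{-1}\operatorname{Cov}(\int_0^t\beta)$ exists, and $G^\varepsilon\Rightarrow\sigma W$ in $C([0,T];\mathbb R^d)$ for a standard Brownian motion $W$. Moreover,*

$$u^\varepsilon(x+bt/\varepsilon,t)\Rightarrow v(x,t):=u^0(x-\sigma W_t,t)$$

*in the strong topology of $L^2(0,T;L^2(\mathbb R^d))$. The limit solves*

$$dv=(\Theta+\tfrac12\sigma\sigma^*)\cdot\nabla\nabla v\,dt-\nabla v\cdot\sigma\,dW.$$

*(c) If $\tau$ is ergodic on $\Omega$, then $\beta\equiv b$ and the limit is deterministic.*

The setting of [1] is the case of constant $\eta$, with $\xi_t=\mu(\cdot,\cdot,t)\in L^1(\mathbb T^{2d})$. Thus (b) contains the SPDE theorem of [1], under a weaker mixing condition.

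The main novelty is the non-periodic component $\eta$. Every shift-invariant Markov medium with an $L^2$ spectral gap is allowed, however small the gap and however large $\Lambda/\lambda$. Examples are the kinetically constrained models discussed in [7], and Ornstein–Uhlenbeck fields with arbitrary stationary spatial covariance. To my knowledge, even (c) is new in this generality. I do not claim that the Markov assumption or the threshold for $\kappa$ is optimal.

Convergence in (a) is in mean square. For periodic media, [1] gives almost sure convergence, uniformly in time. In our generality that strengthening of (a) is false.

**Proposition 2.** *There is an example with $d=1$, constant $\xi$, $\alpha_\eta(t)\le e^{-t}$ and $\beta\equiv0$ in which, almost surely, $u^\varepsilon$ does not converge to $u^0$ in $L^2(0,1;L^2(\mathbb R))$.*

### Method

The proof in [1] relies on an invariant density on the torus that is bounded above and below. We use two other facts.

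First, the transition kernel over time $t$ is dominated by a deterministic measure of mass $O(t^d)$. Time mixing beats this polynomial loss on successive dyadic scales.

Second, the difference of two particles is nearly a non-degenerate martingale, so it spends little time in sparse sets. This replaces spatial mixing.

We also use classical ideas: Doeblin's contraction, Gordin's martingale approximation [15], the two-particle method [16], and the environment seen from the particle [17, 18]. Lemma 7 is a discrete estimate of Aleksandrov–Krylov type [19]. Using such an estimate to obtain absolute continuity goes back to [18].

## 2. The jump process

The hypotheses are invariant under time reversal. From now on we work with the reversed medium, keeping the same notation, and we return to the original time in Section 6.

The flow $\theta$ is the product of an ergodic flow and a mixing flow, so it is ergodic. Hence $\theta_h$ is ergodic for all but countably many $h$ [20]. After a change of time unit, we assume that $\theta_1$ is ergodic.

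Write $\square=[0,1)^d$ and $K_R=\mathbb Z^d\cap[-R,R]^d$. Let $\mathbb E^\xi$ denote conditional expectation given the whole path $\xi$. All $\sigma$-fields are completed.

Put $j(z)=a(-z)$. Consider the process that jumps from $x$ to $x+z$ at rate $j(z)\mu(x,x+z,t)\,dz$. We construct it from Poisson *proposals* of intensity $\Lambda j(z)\,dz\,dt$, each accepted with probability $\mu/\Lambda$. Let $P^\omega_{s,t}(x,dx')$ be its transition kernel. Equation (1) is its rescaled backward Kolmogorov equation, so

$$u^\varepsilon(x,t)=\int P^\omega_{-t/\varepsilon^2,\,0}(x/\varepsilon,dx')\,u_0(\varepsilon x'). \tag{3}$$

For $f\ge0$ put $[f]=\int\sup_{|w|_\infty<1}f(z+w)\,dz$. Then $\sum_{y\in\mathbb Z^d}\sup_{y+\square}f\le[f]$. Also $[f*\chi]\le[f]\,\chi(\mathbb R^d)$ for every measure $\chi\ge0$.

**Lemma 3.** *Let $t>0$.*

*(a) There are a deterministic function $\phi_t$ and a deterministic measure $\chi_t$ such that*

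$$P^\omega_{s,s+t}(x,x+dz)\le\phi_t(z)\,dz+\chi_t(dz),\qquad[\phi_t]\le C(1+t)^d,\qquad\chi_t(\mathbb R^d)\le e^{-\lambda t/2}.$$

*(b) For every $R$ there are deterministic $v\in\mathbb R^d$ and $c>0$, depending on $t$ and $R$, such that $P^\omega_{s,s+t}(x,x+dz)\ge c\,1_{\{|z-v|\le R\}}dz$.*

*(c) For deterministic $f\ge0$, $\ \mathbb E\int dx\int P^\omega_{s,s+t}(x,dx')f(x')\le C\int f$, uniformly in $s$ and $t$.*

*Proof.* (a) Write $j=j_1+j_2$, where $j_1,j_2\ge0$, $j_1$ is bounded and supported in $\{|z|\le r_0\}$, and $\Lambda\int j_2\le\lambda/2$. Classify the jumps into two types accordingly.

The total jump rate is at least $\lambda$. So the kernel for moving during time $t$ without a jump of type 1 is at most

$$\chi_t:=e^{-\lambda t}\sum_{n\ge0}\frac{(\Lambda t)^n}{n!}j_2^{*n},$$

whose mass is at most $e^{-\lambda t/2}$. Decomposing at the last jump of type 1 gives

$$P^\omega_{s,s+t}(x,\cdot)\le\delta_x*\chi_t+\Lambda\int_0^tP^\omega_{s,s+u}(x,\cdot)*j_1*\chi_{t-u}\,du. \tag{4}$$

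Let $n$ be the number of proposals in $[s,s+t]$ that are longer than $1+t$, and let $L$ be the total length of the other proposals. These variables are independent, $n$ is Poisson with bounded mean, and the $i$-th cumulant of $L$ is at most $C(1+t)^i$.

Up to time $s+t$, the displacement stays in the union of the $2^n$ balls of radius $L$ centred at the subset sums of the long proposals. Let $f_t(z)$ be the probability that $z$ lies within $r_0$ of this union. This function does not depend on the medium, and

$$[f_t]\le C\,\mathbb E\big[2^n(1+L)^d\big]\le C(1+t)^d.$$

For $u\le t$ we have $(P^\omega_{s,s+u}(x,\cdot)*j_1)(x+z)\le Cf_t(z)$. So (a) holds with $\phi_t=Cf_t*\int_0^\infty\chi_u\,du$.

(b) For every $n$, the kernel is at least $e^{-\Lambda t}(\lambda t)^nj^{*n}/n!$. The continuous function $(j\wedge1)*(j\wedge1)$ has a positive lower bound on some ball. Hence $j^{*2n}$ has a positive lower bound on a ball whose radius tends to infinity with $n$.

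(c) By spatial stationarity, the measure $\mathbb E\int dx\,P^\omega_{s,s+u}(x,\cdot)$ gives mass one to each lattice cube. Its convolution with $j_1$ is therefore uniformly bounded. Integrate (4) in $x$ and take expectations. ∎

A *walker* is a copy of the jump process started at a deterministic time, from a point that is uniform in a lattice cube and independent of $\omega$. Several walkers move independently given $\omega$ and their starting points. Any two of them either have independent starting points, or start from the same point at the same time.

Let $\mathcal G_t$ be generated by the whole path $\xi$, together with $\eta$ and the walkers up to time $t$. Constants below never depend on $\xi$, on the starting times, or on the starting cubes.

## 3. Rare events and loss of memory

Fix $\xi$, let $n\in\{1,2\}$, and put $D=nd$. For bounded $g$ on $\mathbb R^D\times\mathcal E$ define

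$$S_{s,t}g(x,e)=\mathbb E^\xi\Big[\int(P^\omega_{s,t})^{\otimes n}(x,dx')\,g(x',\eta_t)\,\Big|\,\eta_s=e\Big],$$

$$\|g\|=\sup_{v\in\mathbb R^D}\int_{v+[0,1)^D}\pi(|g(x,\cdot)|)\,dx.$$

Since $\eta$ is Markov and independent of $\xi$, the $S_{s,t}$ are the transition operators of $n$ walkers together with $\eta$, relative to $(\mathcal G_t)$. In particular, $S_{s,u}S_{u,t}=S_{s,t}$. Relations between such functions hold for each $x$ and $\pi$-almost every $e$. By Lemma 3(a), the exceptional sets are never charged.

Let $\mathcal P_u$ be the semigroup of $\eta$. For $0\le f\le1$, the definition of $\alpha_\eta$ gives

$$\pi\big((\mathcal P_uf-\pi f)_\pm\big)\le\alpha_\eta(u). \tag{5}$$

**Lemma 4.** *Let $0\le g\le1$ and $\|g\|\le\delta$, where $0<\delta\le1$. Put $\ell=\delta^{-1/\kappa}$.*

*(a) If $t-s\ge\ell$, then $S_{s,t}g\le C\delta^{1-D/\kappa}+r$, where $0\le r\le1$ and $\sup_x\pi(r(x,\cdot))\le C(t-s)^{-\kappa}$.*

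*(b) If $n=1$, then $\mathbb E^\xi g(X_t,\eta_t)\le C\delta^{1-d/\kappa}$ for every walker started by time $t$.*

*(c) If $n=2$, then $\mathbb E^\xi g(X_t,X'_t,\eta_t)\le C\delta^{1-2d/\kappa}$ for any two walkers started by time $t-\ell$.*

*Proof.* For $u\ge1$ put

$$\hat g(x,e)=1\wedge\int\phi_u^{\otimes n}(z)\,g(x+z,e)\,dz.$$

Lemma 3(a) gives $S_{s,s+u}g\le\mathcal P_u\hat g+Ce^{-cu}$ and $\pi(\hat g(x,\cdot))\le Cu^D\|g\|$. Applying (5) to $\hat g(x,\cdot)$, we obtain

$$S_{s,s+u}g\le Cu^D\|g\|+r,\qquad0\le r\le1,\qquad\sup_x\pi(r(x,\cdot))\le Cu^{-\kappa}. \tag{6}$$

We may truncate $r$ at 1 because the left side is at most 1.

Write $t-s=u_0+\dots+u_J$ with $u_i=2^iu_0$ and $\ell\le u_0\le3\ell$. Then $u_J\ge(t-s)/2$. Starting from time $t$ and moving backwards, apply (6) on intervals of these lengths, first to $g$ and then to each successive remainder. Since $\kappa>D$, the constant terms add up to at most

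$$Cu_0^D\delta+C\sum_{i\ge1}u_i^Du_{i-1}^{-\kappa}\le C\ell^{D-\kappa}=C\delta^{1-D/\kappa}.$$

This proves (a).

For (b), let $s$ be the starting time. If $t-s\ge\ell$, use (a). Otherwise Lemma 3(a) and the uniform starting point give the bound $C\ell^d\delta$.

For (c), apply (a) at the later starting time $s$, say that of $X'$. If both walkers start at $s$, the remainder has expectation at most $C\delta$. Otherwise condition on $X'_s=x'$ and apply (b) to $r(\cdot,x',\cdot)$. This bounds its expectation by $C\delta^{1-d/\kappa}$. ∎

Now let $n=1$. Call $g$ *equivariant* if $g(x+y,e)=g(x,\tau_ye)$ for all $y\in\mathbb Z^d$. The operators $S_{s,t}$ preserve this property. Put $m(g)=\int_\square\pi(g(x,\cdot))\,dx$, so that $\|g\|=m(|g|)$ for equivariant $g$. By (H2) we can fix exponents

$$2<p<\gamma<\kappa-d.$$

**Lemma 5.** *For equivariant $g$ with $|g|\le1$, the limit $Q_t(g)=\lim_{s\to-\infty}m(S_{s,t}g)$ exists. Every walker started by time $s\le t$ satisfies*

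$$\mathbb E^\xi\big|S_{s,t}g(X_s,\eta_s)-Q_t(g)\big|\le C(1+t-s)^{-\gamma}. \tag{7}$$

*Proof.* We first show that there is $c\in(0,1)$ with the following property. If $g$ is equivariant with oscillation at most $w$, and $u=t-s$ is large, then

$$S_{s,t}g=g_1+r_1,\qquad\operatorname{osc}g_1\le(1-c)w,\qquad|r_1|\le w,\qquad\|r_1\|\le Cwu^{-\kappa}, \tag{8}$$

with $g_1$ equivariant.

After an affine change of $g$, we may assume that $w=1$, $0\le g\le1$ and $m(g)\ge1/2$. By Lemma 3(b) and (5), for each $\ell$ there are $v$ and $c_\ell\in(0,1]$ such that

$$S_{t-\ell,t}g(x,e)\ge c_\ell\int_{x+v+\square}\mathcal P_\ell g(x',e)\,dx'\ge c_\ell\big(\tfrac12-h(x,e)\big),$$

where $0\le h\le1$ and $\|h\|\le C\ell^{-\kappa}$. Fix $\ell$ large. For all large $u$, Lemma 4(a) gives $S_{s,t-\ell}h\le\frac14+r$ with $\|r\|\le Cu^{-\kappa}$. Thus $S_{s,t}g\ge c_\ell/4-r$. So (8) holds with $c=c_\ell/4$ and $g_1=\max(S_{s,t}g,c)$.

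For large $t-s$, divide $[s,t]$ into $J=\lceil C_1\log(t-s)\rceil$ equal intervals of length $u$, and iterate (8). This gives

$$S_{s,t}g=g_J+\sum_{i=1}^JS_{s,t-iu}\,r_i.$$

For large $C_1$, the oscillation of $g_J$ is at most $(t-s)^{-\gamma}$. By Lemma 4(b) at the times $t-iu$, the sum evaluated at $(X_s,\eta_s)$ has expected absolute value at most $CJu^{d-\kappa}\le C(t-s)^{-\gamma}$.

Hence (7) holds with some number $c_{s,t}$, independent of the walker, in place of $Q_t(g)$. Taking a walker started at $s'\le s$ gives $|m(S_{s',t}g)-c_{s,t}|\le C(1+t-s)^{-\gamma}$. So the limit exists and may replace $c_{s,t}$. ∎

Define the local drift, its effective value given $\xi$, and a corrector by

$$V_t(x,e)=\int z\,j(z)\hat\mu(x,x+z,\xi_t,e)\,dz,\qquad\bar\beta(t)=Q_t(V_t),$$

$$\psi_s=\int_s^\infty\big(S_{s,t}V_t-\bar\beta(t)\big)\,dt.$$

The process $\bar\beta$ is bounded, stationary and adapted to $\xi$. The integrand defining $\psi_s$ is bounded, and $\gamma>p$. So (7) and Minkowski's inequality give

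$$\mathbb E^\xi|\psi_s(X_s,\eta_s)|^p\le C. \tag{9}$$

In particular, $m(|\psi_s|^p)\le C$.

**From now on all walkers start at times $\le0$.** By the Markov property,

$$\int_0^t\big(V_s(X_s,\eta_s)-\bar\beta(s)\big)ds+\psi_t(X_t,\eta_t)$$

is a $\mathcal G_t$-martingale, with unit increments bounded in $L^p$. Burkholder's inequality for $t\ge1$, and boundedness for $t\le1$, give

$$\mathbb E\Big|\int_0^t\big(V_s(X_s,\eta_s)-\bar\beta(s)\big)ds\Big|^p\le Ct^{p/2}. \tag{10}$$

The process $X_t-\int_0^tV_s(X_s,\eta_s)\,ds$ is a martingale even given $\omega$. Hence

$$N_t=X_t-\int_0^t\bar\beta(s)\,ds+\psi_t(X_t,\eta_t)$$

is a $\mathcal G_t$-martingale. Write $\Delta N_k=N_{k+1}-N_k$. The variables $|\Delta N_k|^2$ are uniformly integrable over all $k$ and all walkers. This follows from (9) and the finite second moment of the total length of the proposals in a unit time interval.

## 4. An ergodic theorem for two walkers

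For two walkers $X,X'$, put $M=N'-N$.

**Lemma 6.** *For $\rho\ge1$ there are $c_\rho\in(0,1]$ and events $H_k\in\mathcal G_k$ with $\mathbb P(H_k^c)\le C/\rho$. On $H_k$ we have $|M_k-(X'_k-X_k)|\le2\rho$ and*

$$\inf_{|\zeta|=1}\mathbb E\big[(\zeta\cdot\Delta M_k-\sqrt d-1)_+\,\big|\,\mathcal G_k\big]\ge c_\rho. \tag{11}$$

*Proof.* Choose $R$ so large that two independent uniform points $z,z'$ of a ball of radius $R$ satisfy $\zeta\cdot(z'-z)\ge4\rho+\sqrt d+2$ with probability at least $2/5$. Let $B$ be the ball and $c$ the constant given by Lemma 3(b) for $t=1$. Put

$$w(x,e)=\frac1{|B|}\int_B\mathcal P_1\big[1_{\{|\psi_{k+1}(x+z,\cdot)|>\rho\}}\big](e)\,dz.$$

By (9), $\|w\|\le C\rho^{-2}$, with $C$ independent of $R$. Let $H_k$ be the event that $|\psi_k|\le\rho$ and $w\le1/10$ at both $(X_k,\eta_k)$ and $(X'_k,\eta_k)$. By (9), Lemma 4(b) and $\kappa>2d$, we have $\mathbb P(H_k^c)\le C/\rho$.

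Given $\omega$ and the past, the law of $(\Delta X_k,\Delta X_k')$ dominates $c^2\,dz\,dz'$ on $B\times B$. On $H_k$, therefore,

$$\mathbb P(\zeta\cdot\Delta M_k\ge\sqrt d+2\mid\mathcal G_k)\ge c^2|B|^2\big(\tfrac25-\tfrac2{10}\big).$$

This proves (11). ∎

**Lemma 7.** *Let $(M_k)_{k\le n}$ be any martingale in $\mathbb R^d$ with $M_0=0$ that satisfies (11) on adapted events $H_k$. Let $\mathcal A_k$, $k<n$, be deterministic finite families of unit cubes, with $\mathcal N$ cubes in total. Then for every $h>0$,*

$$c_\rho\sum_{k<n}\mathbb P\Big(H_k,\ M_k\in\bigcup\mathcal A_k\Big)\le\frac{\mathbb E|M_n|}h+\mathcal Nh^d.$$

*Proof.* Starting from $f_n=0$ and moving backwards, we define lower semicontinuous functions $f_k$ on the closed unit ball. They determine convex functions

$$F_k(x)=\max_{|q|\le1}\big(q\cdot x-f_k(q)\big).$$

For $Q\in\mathcal A_k$ let

$$U_Q=\{q:\ q\cdot x-f_{k+1}(q)\ge F_{k+1}(x)-h\ \text{ for some }x\in Q\}.$$

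Call $Q$ *flat* if $U_Q$ lies in an open ball $B_Q$ of radius $h$. Set

$$f_k=f_{k+1}+h\sum_{Q\in\mathcal A_k\text{ flat}}1_{B_Q}.$$

Then $F_k\le F_{k+1}$ everywhere, and $F_k\le F_{k+1}-h$ on flat cubes. By Jensen's inequality, $F_k(M_k)$ is a submartingale.

Suppose that $y$ lies in a non-flat cube $Q$. Write $F=F_{k+1}$, and let $q_0$ be a maximizer in the definition of $F(y)$. There is $q\in U_Q$, with a corresponding $x\in Q$, such that $|q-q_0|\ge h$. For every $z$,

$$\begin{aligned}F(y+z)&\ge F(x)-h+q\cdot(y+z-x)\\&\ge F(y)+q_0\cdot z+(q-q_0)\cdot(y+z-x)-h.\end{aligned}$$

Also $F(y+z)\ge F(y)+q_0\cdot z$. With $\zeta=(q-q_0)/|q-q_0|$, it follows that

$$F(y+z)-F(y)-q_0\cdot z\ge h\,(\zeta\cdot z-\sqrt d-1)_+.$$

So on $H_k\cap\{M_k\in\bigcup\mathcal A_k\}$, the conditional expected increment of $F_k(M_k)$ is at least $c_\rho h$, whether or not the cube is flat. The total expected increment is

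$$\mathbb EF_n(M_n)-F_0(0)=\mathbb E|M_n|+\min f_0.$$

Finally, the average of $f_0$ over the unit ball is at most $\mathcal Nh^{d+1}$. ∎

Let $\mathcal B$ be the $\sigma$-field on $\square\times\Omega$ generated by the first coordinate, the whole path $\xi$, and $(\eta_t)_{t\ge0}$. The medium seen from a walker is

$$Z_k=\big(X_k-\lfloor X_k\rfloor,\ \tau_{\lfloor X_k\rfloor}\theta_k\omega\big).$$

This is a Markov chain whose transition operator $\Pi$ preserves $\mathcal B$-measurability. For two walkers, $(Z_k,Z_k')$ has transition operator $\Pi\otimes\Pi$.

**Proposition 8.** *There is a probability measure $\nu$ on $\mathcal B\otimes\mathcal B$ such that, for all bounded $\mathcal B$-measurable $g,g'$,*

$$\frac1n\sum_{k<n}g(Z_k)g'(Z'_k)\to\nu(g\otimes g')\quad\text{in }L^2,$$

*uniformly over pairs of walkers.*

*Proof.* Let $\mathcal I$ be the $\tau$-invariant $\sigma$-field of $\Omega$. Let $\mathbb P_2$ be the relatively independent joining on $\Omega^2$, defined by

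$$\mathbb P_2(f\otimes f')=\mathbb E\big[\mathbb E(f|\mathcal I)\,\mathbb E(f'|\mathcal I)\big].$$

It is invariant under $\theta_1\times\theta_1$ and under all $\tau_y\times\tau_{y'}$. By the mean ergodic theorem applied to product functions, every set invariant under all $\tau_y\times\tau_{y'}$ agrees almost surely with $I\times\Omega$ for some $I\in\mathcal I$.

Let $m_2$ be the restriction of $dx\,dx'\,d\mathbb P_2$ to $\mathcal B\otimes\mathcal B$.

*Step 1: sets of small $m_2$-measure are rarely visited.* Let $G=\sum_ig_i\otimes g_i'$ be the indicator of a finite disjoint union of rectangles, with $m_2(G)\le\delta^2\le1$. We claim that for all $\rho,L\ge1$,

$$\limsup_{n\to\infty}\ \sup_{X,X'}\ \frac1n\sum_{k<n}\mathbb EG(Z_k,Z'_k)\le C\delta^{1-2d/\kappa}+\frac C\rho+C_\rho\Big(\frac1L+L^{2d}\delta\Big). \tag{12}$$

Write $\bar g=\int_\square g(x,\cdot)\,dx$, and put

$$\Phi(y)=\sum_i\mathbb E^\xi\big[\bar g_i\cdot(\bar g_i'\circ\tau_y)\big],\qquad A_k=\{y\in\mathbb Z^d:\Phi(y)\circ\theta_k>\delta\}.$$

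The sets $A_k$ depend only on $\xi$. The average of $\Phi$ over any lattice translate of $K_R$ is at most

$$\sum_i\mathbb E^\xi\big[\bar g_i\,\mathbb E(\bar g_i'|\mathcal I)\big]+\sum_i\mathbb E^\xi\Big|\frac1{\#K_R}\sum_{y\in K_R}\bar g'_i\circ\tau_y-\mathbb E(\bar g'_i|\mathcal I)\Big|.$$

By the mean ergodic theorem, the expectation of this bound tends to $m_2(G)$ as $R\to\infty$. Hence, for large $R$ and all $k$,

$$\mathbb E\sup_{v\in\mathbb Z^d}\#\big(A_k\cap(v+K_R)\big)\le2\delta\,\#K_R. \tag{13}$$

By the Markov property, $\mathbb E[G(Z_k,Z_k')|\mathcal G_k]=G_k(X_k,X'_k,\eta_k)$ for a function $G_k$ depending on $\xi$. For $v,y\in\mathbb Z^d$, its integral against $dx\,dx'\,d\pi$ over $(v+\square)\times(v+y+\square)\times\mathcal E$ equals $\Phi(y)\circ\theta_k$. Thus

$$\big\|G_k\,1_{\{\lfloor x'\rfloor-\lfloor x\rfloor\notin A_k\}}\big\|\le4^d\delta.$$

Put $y_k=\lfloor X'_k\rfloor-\lfloor X_k\rfloor$. For $k\ge\delta^{-1/\kappa}$, Lemma 4(c) gives

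$$\mathbb EG(Z_k,Z_k')\le C\delta^{1-2d/\kappa}+\mathbb P(y_k\in A_k).$$

Take $R=L\sqrt n$. For $k<n$, the events $H_k^c$ and $\{|M_k-M_0|>R\}$ have total probability at most $C/\rho+C/L^2$.

Let $\mathcal A_k$ consist of the lattice cubes that meet both the ball $\{|x-M_0|\le R\}$ and the $(2\rho+\sqrt d)$-neighbourhood of $A_k$. Outside the two events above, $y_k\in A_k$ implies $M_k\in\bigcup\mathcal A_k$. The families $\mathcal A_k$ are $\mathcal G_0$-measurable. For large $n$, (13) gives $\mathbb E\mathcal N\le C\rho^dR^dn\delta$.

Apply Lemma 7 to $M-M_0$, conditionally on $\mathcal G_0$, with $h=L/\sqrt n$. Since $\mathbb E|M_n-M_0|\le C\sqrt n$, we obtain (12).

*Step 2: existence of $\nu$.* Take any sequence of pairs of walkers, with $n\to\infty$. Along a free ultrafilter, the averages $n^{-1}\sum_{k<n}\mathbb EG(Z_k,Z_k')$ converge to a finitely additive probability $\nu$ on the algebra generated by rectangles.

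In (12), let first $\delta\to0$, then $L\to\infty$, then $\rho\to\infty$. This shows that $\nu(G)\to0$ uniformly as $m_2(G)\to0$. So $\nu$ is countably additive and extends to a probability measure $\nu\ll m_2$.

By uniform approximation, the averages of any bounded product $g\otimes g'$ converge along the ultrafilter to $\nu(g\otimes g')$. Shifting $k$ by one gives $\nu(\Pi g\otimes\Pi g')=\nu(g\otimes g')$. Hence $\nu$ is invariant.

*Step 3: every invariant probability $\nu\ll m_2$ is ergodic.* Suppose not. Intersect a nontrivial invariant set and its complement with $\{d\nu/dm_2>0\}$. This gives disjoint sets $E_1,E_2$ of positive $m_2$-measure such that $(\Pi\otimes\Pi)1_{E_i}=1$ at $m_2$-almost every point of $E_i$.

Extend these sets to $\mathbb R^{2d}\times\Omega^2$ through the map $(x,\omega)\mapsto(x-\lfloor x\rfloor,\tau_{\lfloor x\rfloor}\omega)$ in each component. Denote their sections by $E_i(\omega,\omega')\subset\mathbb R^{2d}$. For $\mathbb P_2$-almost every $(\omega,\omega')$ and almost every $(x,x')\in E_i(\omega,\omega')$, the measure

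$$P^\omega_{0,1}(x,\cdot)\otimes P^{\omega'}_{0,1}(x',\cdot)$$

is carried by $E_i(\theta_1\omega,\theta_1\omega')$.

Consider the event that $E_i(\omega,\omega')$ has positive Lebesgue measure. It has positive probability and is invariant under all $\tau_y\times\tau_{y'}$. By Lemma 3(b), it is also almost surely forward invariant under $\theta_1\times\theta_1$. Since $\theta_1$ is ergodic, it has probability one.

So for almost every $(\omega,\omega')$ there are two starting pairs whose transition measures are mutually singular. This contradicts Lemma 3(b) with large $R$.

The average of two distinct invariant probabilities is not ergodic. Therefore $\nu$ is unique, and Step 2 gives

$$\frac1n\sum_{k<n}\mathbb E\,g(Z_k)g'(Z_k')\to\nu(g\otimes g'),\quad\text{uniformly over pairs}. \tag{14}$$

*Step 4: convergence in $L^2$.* For the pair chain started at $(z,z')$, put

$$W_l(z,z')=\mathbb E_{z,z'}\Big|\frac1l\sum_{i<l}g(Z_i)g'(Z_i')-\nu(g\otimes g')\Big|^2.$$

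Expanding the square shows that $W_l$ is a finite linear combination of bounded product functions. Average over blocks of length $l$, and use Jensen's inequality and (14). The upper limit of the mean square error in the proposition is then at most $\nu(W_l)$, uniformly over pairs. By ergodicity of $\nu$, $\nu(W_l)\to0$ as $l\to\infty$. ∎

## 5. Gaussian limits and the moving frame

**Lemma 9.** *There are deterministic symmetric matrices $A$ and $\Sigma$, with $\Theta:=\frac12(A-\Sigma)$ positive definite, such that*

$$\frac1n\sum_{k<n}\mathbb E[\Delta N_k\otimes\Delta N_k|\mathcal G_k]\to A,\qquad\frac1n\sum_{k<n}\mathbb E[\Delta N_k\otimes\Delta N'_k|\mathcal G_k]\to\Sigma$$

*in $L^1$, uniformly over pairs of distinct walkers.*

*Proof.* Condition on $\omega$ and on the walkers up to time $k$. The increments $\Delta N_k$ and $\Delta N_k'$ are then independent. The first and second conditional moments of $\Delta N_k$ have the form $g_1(Z_k)$ and $g_2(Z_k)$, with $g_1,g_2$ being $\mathcal B$-measurable.

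The families $|g_1(Z_k)|^2$ and $|g_2(Z_k)|$ are uniformly integrable. By truncation and Proposition 8, the time averages of $g_2(Z_k)$ and of $g_1(Z_k)\otimes g_1(Z'_k)$ converge in $L^1$ to constants $A$ and $\Sigma$.

These summands are $\mathcal G_{k+1}$-measurable. Replacing them by their $\mathcal G_k$-conditional expectations changes the averages by averages of uniformly integrable martingale differences, which tend to zero in $L^1$.

Exchanging the walkers shows that $\Sigma$ is symmetric. Lemma 6 with a fixed large $\rho$ gives $\mathbb E|\zeta\cdot\Delta M_k|^2\ge c>0$ for all unit vectors $\zeta$. Hence $2\zeta\cdot(A-\Sigma)\zeta\ge c$. ∎

Put

$$Y_t=X_t-X_0-\int_0^t\bar\beta,\qquad\bar Y_t=\mathbb E[Y_t|\omega].$$

The difference $Y_t-(N_{\lfloor t\rfloor}-N_0)$ is bounded in $L^2$. For walkers with independent starting points, Lemma 9 therefore gives

$$t^{-1}\mathbb E[\bar Y_t\otimes\bar Y_t']=t^{-1}\mathbb E[Y_t\otimes Y'_t]\to\Sigma$$

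uniformly. This includes two walkers with the same starting time and cube, for which $\bar Y=\bar Y'$. It follows that $\Sigma\ge0$ and

$$\sup_{X,X'}\|\bar Y_t-\bar Y'_t\|_{L^2}=o(\sqrt t). \tag{15}$$

Thus all walkers have asymptotically the same mean displacement given the medium, however far apart they start.

**Lemma 10.** *There is a bounded $\tau$-invariant process $\beta(t)=\beta(0)\circ\theta_t$ with $\mathbb E^\xi\beta=\bar\beta$, such that $\Gamma(t):=\int_0^t(\beta-\bar\beta)$ satisfies*

$$\sup_X\|\bar Y_t-\Gamma(t)\|_{L^2}=o(\sqrt t),\qquad\mathbb E|\Gamma(t)|^p\le Ct^{p/2}. \tag{16}$$

*Proof.* Let $X^{s,y}$ be the walker started at time $s$ in $y+\square$. Define

$$\beta_L=\frac1{L\,\#K_L}\sum_{y\in K_L}\int_{-L}^0\mathbb E\big[V_0(X_0^{s,y},\eta_0)\,\big|\,\omega\big]ds.$$

These variables are uniformly bounded. Let $\beta(0)$ be a weak $L^2$ limit point as $L\to\infty$. It is $\tau$-invariant because $\|\beta_L\circ\tau_y-\beta_L\|_\infty\to0$ for each $y$. Lemma 5 gives $\mathbb E^\xi\beta(0)=\bar\beta(0)$.

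For fixed $t$, the variable $\int_0^t(\beta_L\circ\theta_u-\bar\beta(u))\,du$ differs by $O(t^2/L)$ from the average of $\bar Y_t^{s,y}$ over $s\in[-L,0]$ and $y\in K_L$. So $\Gamma(t)$ is a weak limit of such averages. Now (16) follows from (15) and (10), by convexity and weak lower semicontinuity of the norms. ∎

**Lemma 11.** *Let $X,X'$ start at time 0 from the same uniform point of $\square$. As $n\to\infty$ through real values,*

$$n^{-1/2}\Big(\Gamma(n\,\cdot),\ \ X_n-X_0-\int_0^n\beta,\ \ X'_n-X'_0-\int_0^n\beta\Big)$$

*converges in law to a triple with independent components. The first is a Brownian motion of covariance $\Sigma$, with convergence in $C([0,T];\mathbb R^d)$. The other two are centred Gaussian vectors of covariance $2\Theta$.*

*Any $\xi$-measurable sequence that converges in law converges jointly with this triple, and its limit is independent of the limit of the triple.*

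*Proof.* Add $J$ further walkers, started independently in $\square$ at time 0. Lemma 9 gives convergence of the predictable brackets of all $J+2$ martingales. Uniform integrability gives the Lindeberg condition. By the martingale functional central limit theorem [21, Theorem VIII.3.33], the processes $n^{-1/2}(N^i_{\lfloor nt\rfloor}-N^i_0)$ converge jointly to

$$\Sigma^{1/2}W_t+(2\Theta)^{1/2}W^i_t,$$

where $W$ and the $W^i$ are independent standard Brownian motions.

Given $\omega$, the additional walkers are independent and identically distributed. By (16), for each fixed $t$ the average of their rescaled martingales is within $CJ^{-1/2}+o(1)$ of $n^{-1/2}\Gamma(nt)$ in $L^2$. Also,

$$X_n-X_0-\int_0^n\beta=Y_n-\Gamma(n).$$

Letting $n\to\infty$ and then $J\to\infty$ identifies the finite-dimensional limits. Tightness follows from (16), stationarity of the increments of $\Gamma$, and Kolmogorov's criterion, since $p>2$.

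Finally, multiply the underlying probability measure by any uniformly bounded $\xi$-measurable probability densities, which may depend on $n$. These densities are $\mathcal G_0$-measurable. So the martingale property and all the estimates above persist, and the limit law is unchanged. This proves the independence statement. ∎

## 6. Proof of Theorem 1

The process in the theorem is $t\mapsto-\beta(-t)$, where $\beta$ is the process of Lemma 10 in the reversed medium. Thus

$$bt/\varepsilon+G^\varepsilon(t)=-\varepsilon\int_{-t/\varepsilon^2}^0\beta(s)\,ds. \tag{17}$$

Part (c) follows from (a) and $\tau$-invariance.

**Part (a).** By (3), Jensen's inequality and Lemma 3(c),

$$\mathbb E\|u^\varepsilon(\cdot,t)\|_{L^2}^2\le C\|u_0\|_{L^2}^2.$$

So by density we may assume that $u_0\in C_c^\infty$. It suffices to treat sequences $\varepsilon\to0$ and $t\to t_*\in[0,T]$.

Put $n=t/\varepsilon^2$. By stationarity, we may replace the time interval $[-n,0]$ in (3) and (17) by $[0,n]$. Put $w=\varepsilon\int_0^n\beta$. Let $\varpi_x^\omega$ be the law of $\varepsilon(X_n-X_0)-w$ given $\omega$ and $X_0=x$. Let $\mathsf N_t$ be the centred Gaussian law of covariance $2t\Theta$.

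We claim that the bounded Lipschitz distance $d_{BL}$ satisfies

$$\int_\square\mathbb E\,d_{BL}(\varpi^\omega_x,\mathsf N_t)\,dx\to0. \tag{18}$$

If $t_*=0$, both laws have averaged second moment $O(t+\varepsilon^2)$, and (18) follows. If $t_*>0$, Lemma 11 shows that for every bounded continuous $\varphi$,

$$\int_\square\mathbb E\big(\varpi^\omega_x(\varphi)-\mathsf N_{t_*}(\varphi)\big)^2dx\to0.$$

Indeed, the left side is the expectation of a product over two walkers started at the same point, and their limits are independent. A countable convergence-determining family of functions $\varphi$ now gives (18).

Set $e_x(v)=\int u_0(v+z)\,(\varpi^\omega_x-\mathsf N_t)(dz)$. The error in (a) equals

$$\mathbb E\int|e_{x/\varepsilon}(x+w)|^2dx=\int_\square\mathbb E\Big[\varepsilon^d\sum_{y\in\mathbb Z^d}|e_x(\varepsilon x+\varepsilon y+w)|^2\Big]dx.$$

Here we used $\varpi^\omega_{x+y}=\varpi_x^{\tau_y\omega}$ and the $\tau$-invariance of $\mathbb P$ and $w$.

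The Riemann sums of $|u_0|$ are bounded uniformly over translates. Hence $\varepsilon^d\sum_y|e_x(v+\varepsilon y)|\le C$ for all $v$. Also, $\sup_v|e_x(v)|\le Cd_{BL}(\varpi_x^\omega,\mathsf N_t)$. The error therefore tends to zero by (18).

**Part (b).** By Lemma 5, $\bar\beta(t)$ is within $C(1+t)^{-\gamma}$ of $m(S_{t/2,t}V_t)$. The latter is a bounded function of $(\xi_s)_{s\ge t/2}$. Hence

$$\big\|\mathbb E[\bar\beta(t)-\mathbb E\bar\beta\mid\xi_s,\ s\le0]\big\|_{L^1}\le C\alpha_\xi(t/2)+C(1+t)^{-\gamma}. \tag{19}$$

The right side is integrable. In particular, $\Sigma_0=\lim t^{-1}\operatorname{Cov}(\int_0^t\bar\beta)$ exists.

We use the following special case of Dedecker and Rio [22, Theorem 1]. Let $(U_k)$ be a bounded, centred, stationary ergodic real sequence, adapted to a stationary filtration $(\mathcal M_k)$. If $\sum_{k\ge1}\|\mathbb E(U_k|\mathcal M_0)\|_{L^1}<\infty$, then Donsker's invariance principle holds, with variance $\mathbb EU_0^2+2\sum_{k\ge1}\mathbb EU_0U_k$.

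By (19), this applies to every linear functional of $\int_{k-1}^k(\bar\beta-\mathbb E\bar\beta)$. So the processes $n^{-1/2}\int_0^{n\,\cdot}(\bar\beta-\mathbb E\bar\beta)$ are tight, and each linear functional of a limit is Brownian. By (19) and the uniform second moment bound, every limit is a continuous martingale. Polarization and Lévy's theorem identify it as a Brownian motion of covariance $\Sigma_0$.

By Lemma 11, $n^{-1/2}\int_0^{n\,\cdot}(\beta-\mathbb E\beta)$ then converges to a Brownian motion of covariance $\Sigma_0+\Sigma$. Since $\mathbb E^\xi\Gamma(t)=0$, (16) also gives

$$t^{-1}\operatorname{Cov}\Big(\int_0^t\beta\Big)\to\Sigma_0+\Sigma=:\sigma\sigma^*.$$

By (17), stationarity, and the invariance of Brownian increments under time reversal, $G^\varepsilon\Rightarrow\sigma W$.

The map $G\mapsto u^0(x-G(t),t)$ is continuous from $C([0,T];\mathbb R^d)$ to $L^2(0,T;L^2(\mathbb R^d))$. Together with (a), this proves the convergence in (b). The SPDE follows from Itô's formula. ∎

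## 7. Proof of Proposition 2

Let $d=1$ and $a=\frac121_{[-1,1]}$. For $q\in[0,\frac12]$, let $\pi_q$ be the law of the stationary symmetric $\pm1$-valued Markov chain $(e(k))_{k\in\mathbb Z}$ with flip probability $q$.

Given a probability measure $\varrho$ on $[0,\frac12]$, resample $\eta_t=(q_t,e_t)$ from $\varrho(dq)\pi_q(de)$ at the times of a Poisson process of rate one. Put

$$\mu(x,x',t)=1+\tfrac12\operatorname{sign}(x'-x)\,e_t(\lfloor x\rfloor).$$

Then $\alpha_\eta(t)\le e^{-t}$, and the local drift is $e_t(\lfloor x\rfloor)/4$.

*The frame.* The $\sigma$-field $\mathcal I$ is generated by the jump times of $\eta$, the values $q_t$, and the constant sequences $e_t$ for which $q_t=0$. Indeed, given these data the medium is spatially mixing.

Jump lengths are uniform on $(0,1)$ and independent of the jump directions. So the fractional part of a walker stays uniform, even given $\omega$. On an interval with $q>0$, the reflection $x\mapsto-x$, $e(k)\mapsto-e(-1-k)$ then shows that the mean drift given $\mathcal I$ is zero. The construction in Lemma 10 therefore gives

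$$\beta(t)=\tfrac14e_t(0)\,1_{\{q_t=0\}}.$$

Thus $b=0$ in all cases. If $\varrho(\{0\})>0$ then $\sigma\neq0$, and otherwise $\beta\equiv0$.

*Exceptional scales.* Fix a nonzero $u_0\in C_c^\infty$ with $u_0\ge0$. Put

$$\Psi(\varepsilon)=\int_0^1\!\int_{-1}^1u^\varepsilon\,dx\,dt,\qquad\Psi^0(G)=\int_0^1\!\int_{-1}^1u^0(x-G(t),t)\,dx\,dt.$$

Suppose that $\varrho(\{0\})>0$. We have $G^{2^i\varepsilon}(t)=2^iG^\varepsilon(4^{-i}t)$. By Theorem 1, any finite collection of the variables $\Psi(2^i\varepsilon)$, $i\ge0$, converges jointly in law to the corresponding variables $\Psi^0(\sigma2^iW(4^{-i}\cdot))$.

The variable $\Psi^0(\sigma W)$ is arbitrarily small with positive probability, and Brownian scaling is ergodic. So the infimum over $i$ of the limit variables is almost surely zero. For every $l\ge1$, there is therefore a finite set $E_l\subset(0,1/l)$ such that

$$\mathbb P\Big(\min_{\varepsilon\in E_l}\Psi(\varepsilon)<1/l\Big)>1-1/l. \tag{20}$$

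Inequality (20) persists if the atom at 0 is replaced by any measure of the same mass on $(0,q]$, provided $q$ is small enough. To see this, couple the two media so that they agree on any fixed bounded space-time box with probability tending to one as $q\to0$. For the finitely many $\varepsilon\in E_l$, the probability that the jump process in (3) leaves a large box is small uniformly in the medium.

*The example.* Choose $q_1>q_2>\dots>0$ inductively. At stage $l$, apply (20) to

$$\varrho_l=\sum_{i<l}2^{-i}\delta_{q_i}+2^{1-l}\delta_0,$$

and take $q_l$ small enough for the persistence just described.

For $\varrho=\sum_{i\ge1}2^{-i}\delta_{q_i}$ we have $\beta\equiv0$, and (20) holds for every $l$. Hence $\liminf_{\varepsilon\to0}\Psi(\varepsilon)=0$ almost surely. Convergence of $u^\varepsilon$ to $u^0$ would force $\Psi(\varepsilon)\to\Psi^0(0)>0$. ∎

## References

1. A. Piatnitski, E. Zhizhina, *Homogenization of non-autonomous evolution problems for convolution type operators in random media*, arXiv:2307.13391.
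2. M. Kleptsyna, A. Piatnitski, *Homogenization of a random non-stationary convection-diffusion problem*, Russian Math. Surveys 57 (2002).
3. M. Kleptsyna, A. Piatnitski, A. Popier, *Homogenization of nonlocal equations in randomly evolving media. Diffusion approximation*, arXiv:2602.09584.
4. A. Piatnitski, E. Zhizhina, *Homogenization of parabolic problems for non-local convolution type operators under non-diffusive scaling of coefficients*, arXiv:2506.00872.
5. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *Homogenization of non-symmetric convolution type operators*, arXiv:2506.07176.
6. A. Piatnitski, E. Zhizhina, *Stochastic homogenization of convolution type operators*, arXiv:1806.00995.
7. L. Avena, O. Blondel, A. Faggionato, *Analysis of random walks in dynamic random environments via $L^2$-perturbations*, arXiv:1602.06322.
8. D. Dolgopyat, G. Keller, C. Liverani, *Random walk in Markovian environment*, Ann. Probab. 36 (2008).
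9. D. Dolgopyat, C. Liverani, *Non-perturbative approach to random walk in Markovian environment*, Electron. Commun. Probab. 14 (2009).
10. F. Redig, F. Völlering, *Random walks in dynamic random environments: a transference principle*, Ann. Probab. 41 (2013).
11. S. A. Bethuelsen, F. Völlering, *Absolute continuity and weak uniform mixing of random walk in dynamic random environment*, arXiv:1601.07710.
12. M. Joseph, F. Rassoul-Agha, *Almost sure invariance principle for continuous-space random walk in dynamic random environment*, arXiv:1004.0920.
13. J.-D. Deuschel, X. Guo, A. F. Ramírez, *Quenched invariance principle for random walk in time-dependent balanced random environment*, arXiv:1503.01964.
14. O. Blondel, M. R. Hilário, A. Teixeira, *Random walks on dynamical random environments with nonuniform mixing*, Ann. Probab. 48 (2020).
15. M. I. Gordin, *The central limit theorem for stationary processes*, Dokl. Akad. Nauk SSSR 188 (1969).
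16. E. Bolthausen, A.-S. Sznitman, *On the static and dynamic points of view for certain random walks in random environment*, Methods Appl. Anal. 9 (2002).
17. S. M. Kozlov, *The method of averaging and walks in inhomogeneous environments*, Russian Math. Surveys 40 (1985).
18. G. Papanicolaou, S. R. S. Varadhan, *Diffusions with random coefficients*, in Statistics and Probability: Essays in Honor of C. R. Rao, North-Holland, 1982.
19. N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
20. C. Pugh, M. Shub, *Ergodic elements of ergodic actions*, Compositio Math. 23 (1971).
21. J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
22. J. Dedecker, E. Rio, *On the functional central limit theorem for stationary processes*, Ann. Inst. H. Poincaré Probab. Statist. 36 (2000).
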